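\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\kk}{{\bf k}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Ix}{I_{\X}}
\newcommand{\bi}{\underline{i}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\R}{\operatorname{R}}
\newcommand{\bR}{\underline{\operatorname{R}}}
\newcommand{\Rps}{\operatorname{R}_{\mathrm{ps}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Hilbert functions of points and the rank of a tensor product of $W$ states}
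\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the tensor product $W_{d_1}\otimes\cdots\otimes W_{d_k}$ of $W$ states has tensor rank exactly $2^{k-1}(d_1+\cdots+d_k-2k+2)$. This number was known as an upper bound. More generally, we compute the rank of every tensor product of binary forms, regular matrix pencils, and multiplication tensors of algebras $\kk[t]/(g)$. For these tensors the relative gap between rank and border rank is additive under the tensor product. The lower bound comes from an estimate for the growth of the Hilbert function of a set of distinct points in multi-projective space, obtained by splitting the set along the fibres of a projection.
\end{abstract}

\maketitle

\section{Introduction}

The {\em rank} $\R(T)$ of a tensor $T$ is the least number of simple tensors whose sum is $T$, and the {\em border rank} $\bR(T)$ is the least $r$ for which $T$ is a limit of tensors of rank at most $r$. The basic example in which these numbers differ is the {\em $W$ state}
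\[
W_d=y\otimes x\otimes\cdots\otimes x+x\otimes y\otimes\cdots\otimes x+\cdots+x\otimes\cdots\otimes x\otimes y\in(\kk^2)^{\otimes d},
\]
which has rank $d$ and border rank $2$. The tensor $W_3$ represents one of the two classes of genuine three-qubit entanglement \cite{DVC}. It is also the tensor with which Christandl, Jensen, and Zuiddam \cite{CJZ} showed that rank is not multiplicative under the tensor product: they found that $\R(W_3\otimes W_3)\leq 8$. Their discovery led to the following problem, which is studied in \cite{BBCG}, \cite{CCS}, \cite{CF}, and \cite{CJZ}.

\begin{question}\label{q:main}
What is the rank of $W_{d_1}\otimes\cdots\otimes W_{d_k}$, as a tensor of order $d_1+\cdots+d_k$?
\end{question}

Most of the progress has concerned upper bounds. Ballico, Bernardi, Christandl, and Gesmundo \cite{BBCG} obtained the bound $2^{k-1}(d_1+\cdots+d_k)$, and the bound $2^{k-1}(k+2)$ when every $d_i$ is $3$. Ga{\l}\k{a}zka \cite{Ga} improved the case $k=2$. Recently, Canino, Casarotti, and Santarsiero \cite{CCS} proved the bound $2^{k-1}(d_1+\cdots+d_k-2k+2)$. In the other direction, Chen and Friedland \cite{CF} showed that $\R(W_3\otimes W_3)=8$. To our knowledge, this is the only case with $k\geq2$ and all $d_i\geq 3$ in which the rank has been determined. Zuiddam's results on Kronecker powers \cite{Z} give $\R(W_3^{\otimes k})\geq 3\cdot 2^k-o(2^k)$ and $\R(W_3^{\otimes 3})\geq16$, so the rank of three copies was only known to lie between $16$ and $20$.

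We answer Question \ref{q:main} completely.

\begin{theorem}\label{t:W}
For all $k\geq 1$ and all $d_1,\ldots,d_k\geq2$,
\[
\R(W_{d_1}\otimes\cdots\otimes W_{d_k})=2^{k-1}(d_1+\cdots+d_k-2k+2).
\]
In particular, $\R(W_3^{\otimes k})=2^{k-1}(k+2)$.
\end{theorem}

This is an instance of a formula that holds for three classical families of tensors.

\begin{theorem}\label{t:general}
Suppose that each of $T_1,\ldots,T_k$ is of one of the following kinds:
\begin{enumerate}
\item[$(a)$] a non-zero binary form, that is, a symmetric tensor in some $(\kk^2)^{\otimes d}$;
\item[$(b)$] a regular matrix pencil in some $\kk^n\otimes\kk^2\otimes\kk^n$;
\item[$(c)$] the multiplication tensor, of any order, of an algebra $\kk[t]/(g)$.
\end{enumerate}
Then $T=T_1\otimes\cdots\otimes T_k$ satisfies $\bR(T)=\prod_i\bR(T_i)$ and
\[
\frac{\R(T)}{\bR(T)}-1=\sum_{i=1}^k\left(\frac{\R(T_i)}{\bR(T_i)}-1\right).
\]
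If every $T_i$ is of kind $(a)$, then the partially symmetric rank of $T$ equals $\R(T)$.
\end{theorem}

The ranks of the individual factors are given explicitly in Section 5, and we do not claim them as new. For binary forms they go back to Sylvester (see \cite{CS}, and \cite{ZHQ} for the equality of rank and symmetric rank). For pencils they are due to Grigoriev \cite{Gr} and Ja'Ja' \cite{J}. For $\kk[t]/(g)$ see Winograd \cite{Wi}, and see \cite{GL} for higher orders; recent work on the larger class of Hankel tensors is described in \cite{Li}. Products of binary forms were studied in \cite{BBCG} and \cite{BBGOV}, and the product of a pencil with a diagonal tensor in \cite{CJZ}. The last assertion of Theorem \ref{t:general} answers, for products of binary forms, the partially symmetric version of Comon's question (cf.\ \cite{GOV}).

Our starting point is Van Tuyl's study \cite{VT} of the Hilbert function $H_{\X}$ of a set $\X$ of distinct points in multi-projective space. He follows $H_{\X}$ in one direction at a time, and shows that it eventually becomes a sum of contributions from the fibres of the corresponding projection. The reason is that forms of large degree separate the fibres. A decomposition of a tensor also gives a set $\X$, but the tensor only sees degrees $0$ and $1$ in each direction. We show that the partial separation provided by linear forms already forces $H_{\X}$ to grow by a definite amount at each step. Adding these amounts along a path in $\N^d$ bounds $|\X|$ from below.

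Two other ideas should be credited. Treating separately the points that lie on a hyperplane is the device by which Carlini, Catalisano, and Geramita \cite{CCG} computed the Waring rank of a monomial. Our upper bound refines the interpolation of degenerations used in \cite{Bi} and \cite{CJZ}, and it is related to the constructions with curves in \cite{BBCG} and \cite{CCS}. For $W$ states that upper bound is the theorem of \cite{CCS}, and our contribution is the matching lower bound.

Section 2 fixes our conventions on tensors and Hilbert functions. In Section 3 we prove the growth estimate and turn it into a lower bound for rank. In Section 4 we introduce {\em sharp} tensors and compute the rank of their products. In the last section we show that the three families above are sharp, which completes the proofs of both theorems.

Throughout, the ground field $\kk$ is algebraically closed and has characteristic zero.

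\section{Tensors, multi-projective spaces, and Hilbert functions}

This section contains only standard material. All vector spaces below are finite dimensional, and $P_q$ denotes the space of polynomials in $\kk[t]$ of degree at most $q$.

We regard a {\em tensor of order $d$} as a multilinear form $T:E_1\times\cdots\times E_d\rightarrow\kk$, or equivalently as a linear functional on $E_1\otimes\cdots\otimes E_d$. It is {\em simple} if it is a product of linear functionals, one on each $E_j$. The zero tensor counts as simple. Limits in the definition of $\bR$ refer to the Zariski closure. The arguments of $T\otimes T'$ are those of $T$ followed by those of $T'$, so the orders add.

\begin{definition}
We say that $T$ {\em dominates} $T'$ if $T'$ can be obtained from $T$ by a sequence of the following operations:
\begin{enumerate}
\item[$(i)$] permuting the arguments;
\item[$(ii)$] merging some arguments into one argument, which ranges over the tensor product of their spaces (the empty tensor product being $\kk$);
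\item[$(iii)$] composing one argument with a linear map.
\end{enumerate}
\end{definition}

These operations are linear in $T$ and take simple tensors to simple tensors. Hence $\R(T)\geq\R(T')$ and $\bR(T)\geq\bR(T')$ whenever $T$ dominates $T'$. Domination is transitive and is preserved by tensor products.

Suppose that the arguments are divided into blocks, and that the spaces within each block coincide. A simple tensor is {\em symmetric} if, up to a scalar, it uses the same functional in all the arguments of each block. The {\em partially symmetric rank} $\Rps(T)$ is the least number of symmetric simple tensors whose sum is $T$. Clearly $\R(T)\leq\Rps(T)$. For a product of binary forms, the blocks are the factors.

Now let $S=\Sym(E_1\oplus\cdots\oplus E_d)$. We give $S$ the $\N^d$-grading in which $E_j$ has degree $e_j$, the $j^{th}$ standard basis vector. Then $S$ is the coordinate ring of $\pr^{n_1}\times\cdots\times\pr^{n_d}$, where $n_j=\dim E_j-1$. A finite set $\X$ of distinct points has a homogeneous ideal $\Ix\subseteq S$ and a Hilbert function
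\[
H_{\X}(\bi)=\dim_{\kk}(S/\Ix)_{\bi}.
\]
We fix homogeneous coordinates for each point of $\X$. Evaluation then identifies $(S/\Ix)_{\bi}$ with a subspace of the ring $\kk^{\X}$ of functions on $\X$, compatibly with multiplication (cf.\ \cite[Proposition 4.3]{VT}). In particular,
\begin{equation}\label{e:card}
H_{\X}(\bi)\leq|\X|\qquad\text{for all }\bi\in\N^d.
\end{equation}

A tensor is a functional on $S_{(1,\ldots,1)}=E_1\otimes\cdots\otimes E_d$, and the non-zero simple tensors are the non-zero multiples of evaluations at points. In a shortest decomposition no two terms are proportional. We therefore have

\begin{lemma}\label{l:apolar}
If $T\neq0$, then there is a set $\X$ of $\R(T)$ distinct points such that $T$ vanishes on $(\Ix)_{(1,\ldots,1)}$.
\end{lemma}

\section{The growth of the Hilbert function of a set of points}

The function $H_{\X}$ is non-decreasing in every direction \cite[Proposition 3.5]{VT}. The next result bounds its increments from below, provided that multiplication by the variables of one factor is modelled on the powers of a linear operator.

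\begin{proposition}\label{p:growth}
Let $\X$ be a finite set of distinct points in $\pr^{n_1}\times\cdots\times\pr^{n_d}$. Fix $\bi\in\N^d$, an index $j$, and a basis $x_0,\ldots,x_q$ of $S_{e_j}$. Let $\tau$ be an endomorphism of a vector space $M$. Suppose that there are linear maps
\[
\varphi:(S/\Ix)_{\bi}\longrightarrow M\qquad\text{and}\qquad\psi:(S/\Ix)_{\bi+e_j}\longrightarrow M
\]
such that $\varphi$ is surjective and $\psi(x_lf)=\tau^l\varphi(f)$ for all $f$ and all $0\leq l\leq q$. Then
\[
H_{\X}(\bi+e_j)-H_{\X}(\bi)\geq\rk\tau-\rk\tau^{q+1}.
\]
\end{proposition}

We deduce this from a statement about spaces of functions that is better suited to induction. The inductive step splits $\X$ into the fibres of the $j^{th}$ projection that lie over the hyperplane $x_q=0$, and the remaining fibres. As in the proof of \cite[Proposition 4.2]{VT}, functions supported on different fibres contribute independently.

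\begin{lemma}\label{l:split}
Let $\X$ be a finite set, let $V\subseteq\kk^{\X}$ be a subspace, and let $u_0,\ldots,u_q\in\kk^{\X}$. Assume that no non-zero $f\in V$ satisfies $u_0f=\cdots=u_qf=0$. Set $V^+=u_0V+\cdots+u_qV$. Let $\tau$ be an endomorphism of $M$, and let $\varphi:V\rightarrow M$ and $\psi:V^+\rightarrow M$ be linear maps with $\psi(u_lf)=\tau^l\varphi(f)$ for all $f\in V$ and $0\leq l\leq q$. If $B=\varphi(V)$, then
\[
\dim V^+-\dim V\geq\dim(\tau B+\cdots+\tau^{q+1}B)-\dim\tau^{q+1}B.
\]
\end{lemma}

\begin{proof}
We use induction on $q$. If $q=0$, then multiplication by $u_0$ is injective on $V$, and both sides are zero.

Let $q\geq1$, and set
\[
V_1=\{f\in V\mid u_qf=0\},\qquad V_1^+=u_0V_1+\cdots+u_{q-1}V_1,\qquad B_1=\varphi(V_1).
\]
Note that $\tau^qB_1=\psi(u_qV_1)=0$. Put $D=\tau\psi(V_1^+)=\tau B_1+\cdots+\tau^qB_1$. The hypotheses of the lemma hold for $V_1$ and $u_0,\ldots,u_{q-1}$, so by induction
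\[
\dim V_1^+-\dim V_1\geq\dim D-\dim\tau^qB_1=\dim D.
\]

The functions in $V_1^+$ are supported on the points where $u_q$ vanishes. The functions in $u_qV$ are supported on the other points. Hence the sum $Y=u_qV+V_1^+\subseteq V^+$ is direct. Since $\dim u_qV=\dim V-\dim V_1$, we obtain
\begin{equation}\label{e:first}
\dim Y-\dim V=\dim V_1^+-\dim V_1\geq\dim D.
\end{equation}

The linear map $\tau\psi$ sends $V^+$ onto $\tau B+\cdots+\tau^{q+1}B$, and it sends $Y$ onto $\tau^{q+1}B+D$. It induces a surjection from $V^+/Y$ to the quotient of these two images. Thus
\begin{equation}\label{e:second}
\dim V^+-\dim Y\geq\dim(\tau B+\cdots+\tau^{q+1}B)-\dim\tau^{q+1}B-\dim D.
\end{equation}
Adding (\ref{e:first}) and (\ref{e:second}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:growth}]
Take $V=(S/\Ix)_{\bi}\subseteq\kk^{\X}$, and let $u_l$ be the function defined by $x_l$. The $u_l$ have no common zero on $\X$, and $V^+=(S/\Ix)_{\bi+e_j}$. Since $B=M$, the right hand side in Lemma \ref{l:split} is $\rk\tau-\rk\tau^{q+1}$.
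\end{proof}

\begin{remark}\label{r:jordan}
A nilpotent Jordan block of size $b$ contributes $\min\{q,b-1\}$ to $\rk\tau-\rk\tau^{q+1}$, and the other Jordan blocks contribute nothing. It is essential that the points be distinct. For the double point $t^2=0$ in $\pr^1$ we may take $M=\kk[t]/(t^2)$ and $\tau=t$, yet the Hilbert function equals $2$ in all positive degrees.
\end{remark}

We now describe tensors to which Proposition \ref{p:growth} can be applied several times in succession.

\begin{definition}\label{d:operator}
Let $M\neq 0$ be a vector space, let $\tau_1,\ldots,\tau_m$ be endomorphisms of $M$, and let $q_1,\ldots,q_m\in\N$. We allow $m=0$. The {\em operator tensor} of these data is the form on $M\times P_{q_1}\times\cdots\times P_{q_m}\times M^*$ given by
\[
\Theta(v,p_1,\ldots,p_m,w)=w\bigl(p_m(\tau_m)\cdots p_1(\tau_1)v\bigr).
\]
Its {\em size} is $\dim M$, and its {\em excess} is $\sum_{c=1}^m\bigl(\rk\tau_c-\rk\tau_c^{q_c+1}\bigr)$.
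\end{definition}

\begin{theorem}\label{t:lower}
If $\Theta$ is an operator tensor of size $n$ and excess $\gamma$, then $\bR(\Theta)\geq n$ and $\R(\Theta)\geq n+\gamma$.
\end{theorem}

\begin{proof}
Setting every $p_c$ equal to $1$ leaves the pairing of $M$ with $M^*$, which is a matrix of rank $n$. This gives the first inequality.

For the second, number the arguments $0,\ldots,m+1$, and write $x_{c,l}\in S_{e_c}$ for the element $t^l\in P_{q_c}$. Let $\X$ be a set of $\R(\Theta)$ points as in Lemma \ref{l:apolar}. For $0\leq c\leq m$, put $\bi_c=e_0+\cdots+e_c$ and define
\[
\Phi_c:S_{\bi_c}\longrightarrow M,\qquad v\otimes p_1\otimes\cdots\otimes p_c\longmapsto p_c(\tau_c)\cdots p_1(\tau_1)v.
\]
This map is surjective, as we see by taking $p_1=\cdots=p_c=1$. If $f\in(\Ix)_{\bi_c}$ and $w\in M^*=S_{e_{m+1}}$, then $fx_{c+1,0}\cdots x_{m,0}w$ belongs to $(\Ix)_{(1,\ldots,1)}$. Hence
\[
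w(\Phi_c(f))=\Theta(fx_{c+1,0}\cdots x_{m,0}w)=0.
\]
Since $w$ is arbitrary, $\Phi_c(f)=0$. So $\Phi_c$ induces a surjection $\varphi_c:(S/\Ix)_{\bi_c}\rightarrow M$.

In particular, $H_{\X}(\bi_0)\geq n$. For $1\leq c\leq m$ we have $\varphi_c(x_{c,l}f)=\tau_c^l\varphi_{c-1}(f)$, so Proposition \ref{p:growth} gives
\[
H_{\X}(\bi_c)-H_{\X}(\bi_{c-1})\geq\rk\tau_c-\rk\tau_c^{q_c+1}.
\]
Summing over $c$ and using (\ref{e:card}), we get $\R(\Theta)=|\X|\geq H_{\X}(\bi_m)\geq n+\gamma$.
\end{proof}

\section{The rank of a product of sharp tensors}

In this section we pair Theorem \ref{t:lower} with an upper bound that behaves in exactly the same way under tensor products.

\begin{definition}\label{d:type}
A tensor $T$ {\em has type $(n,\gamma)$} if there are simple tensors $A_1,\ldots,A_n$, $B_1,\ldots,B_\gamma$ and non-zero scalars $\mu_1,\ldots,\mu_\gamma$ such that the rational function
\[
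T(\lambda)=\sum_{a=1}^nA_a+\sum_{b=1}^{\gamma}\frac{B_b}{1-\mu_b\lambda}
\]
satisfies $T(0)=T$, and $\R(T(\lambda))\leq n$ for all but finitely many $\lambda\in\kk$. We define {\em symmetric type} in the same way, using symmetric simple tensors and $\Rps$.
\end{definition}

If $T$ has type $(n,\gamma)$, then $\R(T)\leq n+\gamma$ and $\bR(T)\leq n$. If $T$ has symmetric type $(n,\gamma)$, then it has type $(n,\gamma)$, and moreover $\Rps(T)\leq n+\gamma$.

\begin{definition}
A tensor is {\em sharp of type $(n,\gamma)$} if it has type $(n,\gamma)$ and dominates an operator tensor of size $n$ and excess $\gamma$.
\end{definition}

By Theorem \ref{t:lower}, such a tensor has border rank $n$ and rank $n+\gamma$.

\begin{theorem}\label{t:product}
Suppose that $T_i$ is sharp of type $(n_i,\gamma_i)$ for $i=1,\ldots,k$. Set
\[
n=\prod_{i=1}^kn_i\qquad\text{and}\qquad\gamma=\sum_{i=1}^k\gamma_i\prod_{j\neq i}n_j.
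\]
Then $T=T_1\otimes\cdots\otimes T_k$ is sharp of type $(n,\gamma)$, so $\bR(T)=n$ and $\R(T)=n+\gamma$. If each $T_i$ also has symmetric type $(n_i,\gamma_i)$, then $\Rps(T)=n+\gamma$.
\end{theorem}

The proof rests on two lemmas, one for each half of the definition.

\begin{lemma}\label{l:opproduct}
Let $\Theta$ and $\Theta'$ be operator tensors of sizes $n,n'$ and excesses $\gamma,\gamma'$. Then $\Theta\otimes\Theta'$ dominates an operator tensor of size $nn'$ and excess $\gamma n'+n\gamma'$.
\end{lemma}

\begin{proof}
Merge the first argument of $\Theta$ with that of $\Theta'$, and do the same with their last arguments. The result is the operator tensor on $M\otimes M'$ with the endomorphisms $\tau_c\otimes1$ and $1\otimes\tau'_c$. The rank of each power of $\tau_c$ is multiplied by $n'$, and the rank of each power of $\tau'_c$ is multiplied by $n$.
\end{proof}

\begin{lemma}\label{l:types}
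Suppose that $T$ has type $(n,\gamma)$ and $T'$ has type $(n',\gamma')$.
\begin{enumerate}
\item[$(i)$] Every tensor dominated by $T$ has type $(n,\gamma)$.
\item[$(ii)$] If $T$ and $T'$ are forms on the same spaces, then $T+T'$ has type $(n+n',\gamma+\gamma')$.
\item[$(iii)$] The product $T\otimes T'$ has type $(nn',\gamma n'+n\gamma')$. The same holds for symmetric types.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(i)$, apply the operations to $T(\lambda)$. For $(ii)$, use $T(\lambda)+T'(\lambda)$.

To prove $(iii)$, write
\[
T(\lambda)=A+\sum_{b=1}^{\gamma}\frac{B_b}{1-\mu_b\lambda},\qquad T'(\lambda)=A'+\sum_{c=1}^{\gamma'}\frac{B'_c}{1-\mu'_c\lambda},
\]
where $A$ and $A'$ are sums of $n$ and $n'$ simple tensors. We are free to replace $T'(\lambda)$ by $T'(\kappa\lambda)$ for any $\kappa\neq0$. By avoiding finitely many values of $\kappa$, we can arrange that for all $b$ and $c$,
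\[
\mu_b\neq\mu'_c,\qquad\R(T'(1/\mu_b))\leq n',\qquad\R(T(1/\mu'_c))\leq n.
\]
We then have the identity
\begin{equation}\label{e:partial}
T(\lambda)\otimes T'(\lambda)=A\otimes A'+\sum_{b=1}^{\gamma}\frac{B_b\otimes T'(1/\mu_b)}{1-\mu_b\lambda}+\sum_{c=1}^{\gamma'}\frac{T(1/\mu'_c)\otimes B'_c}{1-\mu'_c\lambda}.
\end{equation}
Indeed, both sides have only simple poles, with the same residues, and both take the value $A\otimes A'$ at infinity.

The tensor $A\otimes A'$ is a sum of $nn'$ simple tensors. Each numerator in the first sum is a sum of $n'$ simple tensors, and each numerator in the second is a sum of $n$. The left hand side equals $T\otimes T'$ at $\lambda=0$, and it has rank at most $nn'$ for all but finitely many $\lambda$. This proves the claim. A product of symmetric simple tensors is again one, so the same argument applies to symmetric types.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:product}]
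By Lemma \ref{l:opproduct} and Lemma \ref{l:types} $(iii)$, the product of sharp tensors of types $(n_1,\gamma_1)$ and $(n_2,\gamma_2)$ is sharp of type $(n_1n_2,\gamma_1n_2+n_1\gamma_2)$. The first assertion follows by induction on $k$. In the symmetric case, Lemma \ref{l:types} $(iii)$ also gives $n+\gamma=\R(T)\leq\Rps(T)\leq n+\gamma$.
\end{proof}

\begin{corollary}\label{c:mult}
For sharp tensors $T_1,\ldots,T_k$, the equality $\R(T_1\otimes\cdots\otimes T_k)=\prod_i\R(T_i)$ holds if and only if at most one factor has rank larger than its border rank.
\end{corollary}

\begin{proof}
The number $n+\gamma$ is the sum of those terms in the expansion of $\prod_i(n_i+\gamma_i)$ that contain at most one $\gamma_i$.
\end{proof}

\section{Binary forms, matrix pencils, and polynomial multiplication}

It remains to show that the tensors of Theorem \ref{t:general} are sharp. We begin with binary forms, because the other two families are built from them.

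\subsection{Binary forms and $W$ states}

Let $g\in\kk[t]$ be monic of degree $r\geq1$, and let $C=\kk[t]/(g)$. A functional $\Lambda$ on $C$ is {\em non-degenerate} if the bilinear form $(a,b)\mapsto\Lambda(ab)$ is non-degenerate. An example is
\[
\rho(f)=\sum_{g(z)=0}\operatorname{Res}_z\frac{f}{g}\,dt,
\]
which is the coefficient of $t^{r-1}$ in the remainder of $f$ modulo $g$. For $d\geq1$ we define a symmetric tensor on $P_1\times\cdots\times P_1$ by
\[
F_{g,\Lambda,d}(p_1,\ldots,p_d)=\Lambda(p_1\cdots p_d).
\]
Symmetric tensors of order $d$ on $P_1$ correspond to functionals on $\Sym^dP_1=P_d$. Under this correspondence, the evaluation $\ev_z$ at $z\in\kk$ is a symmetric simple tensor. The following normal form is classical, and we include its short proof.

\begin{lemma}\label{l:normal}
Let $F$ be a non-zero symmetric tensor of order $d\geq 1$ on a two-dimensional space $E$. For a suitable identification of $E$ with $P_1$ we have $F=F_{g,\Lambda,d}$, where $\Lambda$ is non-degenerate and $d\geq2\deg g-2$.
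\end{lemma}

\begin{proof}
View $F$ as a functional on $\Sym^dE$. Choose a non-zero $G\in\Sym^rE$, with $r$ minimal, such that $F$ vanishes on $G\cdot\Sym^{d-r}E$. This requirement imposes $d-r+1$ linear conditions on $r+1$ coefficients, so $1\leq r\leq\lfloor d/2\rfloor+1\leq d$.

Pick a basis of $E$ whose first element does not divide $G$, and identify it with the basis $1,t$ of $P_1$. Then $G$ becomes a polynomial $g$ of degree $r$, which we scale to be monic. The tensor $F$ induces a functional $\Lambda$ on $P_d/gP_{d-r}=\kk[t]/(g)$. The radical of the form $\Lambda(ab)$ is an ideal, generated by a divisor $g_1$ of $g$, and $\Lambda$ vanishes on all multiples of $g_1$. The minimality of $r$ forces $\deg g_1=r$, so the radical is zero.
\end{proof}

\begin{proposition}\label{p:binary}
Let $F=F_{g,\Lambda,d}$, where $\Lambda$ is non-degenerate, $\deg g=r$, and $d\geq2r-2$. Set $\gamma=0$ if $g$ is squarefree, and $\gamma=d-2r+2$ otherwise. Then $F$ has symmetric type $(r,\gamma)$, and $F$ is sharp of type $(r,\gamma)$.
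\end{proposition}

\begin{proof}
We first find the operator tensor. Merge the first $r-1$ arguments of $F$, and also the last $r-1$. Multiplication maps $P_1^{\otimes(r-1)}$ onto $P_{r-1}\cong C$, and we compose both merged arguments with a linear section of this map. After identifying $C$ with $C^*$ by means of $\Lambda$, we see that $F$ dominates the form
\begin{equation}\label{e:cyclic}
(v,p_1,\ldots,p_m,w)\longmapsto w(p_1\cdots p_mv)
\end{equation}
on $C\times P_1\times\cdots\times P_1\times C^*$, where $m=d-2r+2$.

Let $z$ be a root of $g$, chosen to be a multiple root if there is one, and let $\tau$ be multiplication by $t-z$ on $C$. Substituting $p_c(t-z)$ for $p_c(t)$ turns (\ref{e:cyclic}) into the operator tensor with all $\tau_c=\tau$ and all $q_c=1$. The number $\rk\tau-\rk\tau^2$ is $1$ if $z$ is a multiple root and $0$ otherwise. So this operator tensor has size $r$ and excess $\gamma$.

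We turn to the symmetric type. If $g$ is squarefree, then $\Lambda$ is a combination of the evaluations at the $r$ roots of $g$, and $F$ has symmetric type $(r,0)$. In the remaining case, put $s=d+2-r=r+\gamma$.

\medskip\noindent
{\it Claim.} There are distinct $z_1,\ldots,z_s\in\kk$, none of them a root of $g$, and scalars $c_1,\ldots,c_s$ such that $F=\sum_{a}c_a\ev_{z_a}$ on $P_d$.

\medskip\noindent
{\it Proof of the Claim.} Both $\rho$ and $\Lambda$ are non-degenerate, so $\Lambda(f)=\rho(uf)$ for some unit $u\in C$. Let $h_0\in P_{r-1}$ represent $u^{-1}$, and set $h=h_0+(t^{s-r}+\kappa)g$ with $\kappa\in\kk$. Then $h$ is coprime to $g$, and its roots are the solutions of $h_0/g+t^{s-r}=-\kappa$. The rational function on the left is not constant, so it has finitely many critical values. Hence we can choose $\kappa$ so that $h$ has degree $s$ and distinct roots $z_1,\ldots,z_s$.

For $f\in P_d$ we have $\deg f\leq\deg(gh)-2$, so the residues of $f/(gh)\,dt$ at the points of $\kk$ sum to zero. Since $uh\equiv1$ modulo $g$, it follows that
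\[
\Lambda(f)=\sum_{g(z)=0}\operatorname{Res}_z\frac{f}{gh}\,dt=-\sum_{a=1}^s\frac{f(z_a)}{g(z_a)h'(z_a)}.
\]
This proves the claim. \hfill$\diamondsuit$

\medskip
Now let $p=(t-z_1)\cdots(t-z_r)$ and $\mu_a=p(z_a)/g(z_a)$, and define
\[
F(\lambda)=\sum_{a=1}^s\frac{c_a\ev_{z_a}}{1-\mu_a\lambda}.
\]
We have $\mu_a=0$ exactly when $a\leq r$. So $F(\lambda)$ has the shape required in Definition \ref{d:type}, and $F(0)=F$. For every $f\in P_{d-r}$,
\[
F(\lambda)\bigl((g-\lambda p)f\bigr)=\sum_{a=1}^sc_ag(z_a)f(z_a)=\Lambda(gf)=0.
\]
Because $g$ and $p$ are coprime, $g-\lambda p$ has $r$ distinct roots for all but finitely many $\lambda$. For such $\lambda$, away from the poles, $F(\lambda)$ kills every polynomial in $P_d$ that vanishes at these roots. It is therefore a combination of $r$ evaluations, and $\Rps(F(\lambda))\leq r$.
\end{proof}

For $1\leq a\leq b$, the {\em Dicke state} $D_{a,b}$ is the symmetric tensor that corresponds to the monomial $x^by^a$. As a multilinear form, it sends $(p_1,\ldots,p_{a+b})$ to the coefficient of $t^a$ in $p_1\cdots p_{a+b}$. Thus $D_{a,b}=F_{t^{a+1},\rho,a+b}$, which is sharp of type $(a+1,b-a)$. Theorem \ref{t:product} now gives

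\begin{corollary}\label{c:dicke}
Let $1\leq a_i\leq b_i$ for $i=1,\ldots,k$. The rank and the partially symmetric rank of $D_{a_1,b_1}\otimes\cdots\otimes D_{a_k,b_k}$ are both equal to
\[
\prod_{i=1}^k(a_i+1)+\sum_{i=1}^k(b_i-a_i)\prod_{j\neq i}(a_j+1).
\]
\end{corollary}

\begin{proof}[Proof of Theorem \ref{t:W}]
We have $W_d=D_{1,d-1}$. By Corollary \ref{c:dicke}, the rank is $2^k+2^{k-1}\sum_i(d_i-2)$, which is the stated number.
\end{proof}

\begin{example}
Let $W=W_3$, and let $B$ be the simple tensor that takes the coefficient of $t^3$. For $\alpha\neq0$ we have $W+\alpha^2B=(\ev_\alpha-\ev_{-\alpha})/(2\alpha)$. Hence $W(\lambda)=(W-B)+B/(1-\lambda)$ shows that $W$ has type $(2,1)$. Applying (\ref{e:partial}) to $W(\lambda)$ and $W(-\lambda)$ and setting $\lambda=0$ gives
\[
W\otimes W=(W-B)\otimes(W-B)+B\otimes(W-\tfrac12B)+(W-\tfrac12B)\otimes B.
\]
This is a decomposition with $4+2+2$ terms, essentially the one found in \cite{CJZ}.

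For three copies, the operator tensor has $M=\kk[t_1,t_2,t_3]/(t_1^2,t_2^2,t_3^2)$, and $\tau_c$ is multiplication by $t_c$. Along the path in the proof of Theorem \ref{t:lower}, the values of $H_{\X}$ are at least $8$, $12$, $16$, and $20$. The ranks of $W^{\otimes k}$ for $k=1,\ldots,5$ are $3$, $8$, $20$, $48$, and $112$.
\end{example}

\subsection{Matrix pencils and polynomial multiplication}

A pencil of $n\times n$ matrices is {\em regular} if it contains an invertible matrix. After a change of bases, its tensor is
\[
T_J(v,p,w)=w(p(J)v)\qquad\text{on }M\times P_1\times M^*,
\]
where $J$ is an endomorphism of an $n$-dimensional space $M$.

\begin{proposition}\label{p:pencil}
Let $\delta$ be the number of invariant factors of $J$ that are not squarefree. Then $T_J$ is sharp of type $(n,\delta)$.
\end{proposition}

\begin{proof}
Write $M=\bigoplus_l\kk[t]/(g_l)$, where $g_1\mid g_2\mid\cdots$ are the invariant factors, and let $r_l=\deg g_l$. Then $T_J$ is a sum with one term for each $l$. The $l^{th}$ term is the form (\ref{e:cyclic}) with $m=1$, composed with the projections of $M$ and $M^*$ onto their $l^{th}$ summands. It is therefore dominated by $F_{g_l,\rho,2r_l-1}$. By Proposition \ref{p:binary}, that tensor has type $(r_l,0)$ if $g_l$ is squarefree and type $(r_l,1)$ otherwise. So $T_J$ has type $(n,\delta)$ by Lemma \ref{l:types}.

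If $\delta>0$, let $z$ be a multiple root of the first invariant factor that is not squarefree. If $\delta=0$, let $z$ be arbitrary. In either case $(t-z)^2$ divides exactly $\delta$ of the $g_l$. Hence $\tau=J-z$ satisfies $\rk\tau-\rk\tau^2=\delta$, by Remark \ref{r:jordan}. Substituting $p(t-z)$ for $p(t)$ turns $T_J$ into an operator tensor of size $n$ and excess $\delta$.
\end{proof}

For $d\geq2$, the {\em multiplication tensor of order $d$} of the algebra $C=\kk[t]/(g)$ is the form
\[
T_{C,d}(a_1,\ldots,a_{d-1},w)=w(a_1\cdots a_{d-1})\qquad\text{on }C\times\cdots\times C\times C^*.
\]

\begin{proposition}\label{p:algebra}
If $g$ has degree $n\geq1$ and exactly $\nu$ distinct roots, then $T_{C,d}$ is sharp of type $(n,(d-2)(n-\nu))$.
\end{proposition}

\begin{proof}
The algebra $C$ is a product of $\nu$ algebras of the form $\kk[t]/(t^b)$, and $T_{C,d}$ is the corresponding sum. A term with $b=1$ is simple, so it has type $(1,0)$. For $b\geq2$, identify $\kk[t]/(t^b)$ with its dual by means of $\rho$. The term becomes $\rho(a_1\cdots a_d)$. It is dominated by $F_{t^b,\rho,d(b-1)}$, as we see by merging the arguments of the latter into $d$ groups of $b-1$. By Proposition \ref{p:binary} and Lemma \ref{l:types} $(i)$, the term has type $(b,(d-2)(b-1))$. Summing over the $\nu$ terms gives the asserted type.

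Let $\varepsilon\in C$ be the element whose component in each factor $\kk[t]/(t^b)$ is $t$, and let $\tau$ be multiplication by $\varepsilon$. Then $\rk\tau=n-\nu$ and $\tau^n=0$. Compose each of the arguments $a_2,\ldots,a_{d-1}$ with the map $P_{n-1}\rightarrow C$ given by $p\mapsto p(\varepsilon)$. The result is an operator tensor of size $n$ and excess $(d-2)(n-\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
By Lemma \ref{l:normal} and Propositions \ref{p:binary}, \ref{p:pencil}, and \ref{p:algebra}, each $T_i$ is sharp, say of type $(n_i,\gamma_i)$. Thus $\bR(T_i)=n_i$ and $\R(T_i)=n_i+\gamma_i$. Theorem \ref{t:product} gives $\bR(T)=\prod_in_i$ and $\R(T)/\bR(T)-1=\sum_i\gamma_i/n_i$. The assertion about $\Rps$ follows from the same theorem, since a binary form also has symmetric type $(n_i,\gamma_i)$.
\end{proof}

\begin{example}
Multiplication of polynomials modulo $t^n$ is an $n\times n\times n$ tensor that is sharp of type $(n,n-1)$. Its $k^{th}$ tensor power has border rank $n^k$ and rank exactly $n^k+k(n-1)n^{k-1}$.
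\end{example}

\begin{remark}
Our proof shows that the rank of $W_3^{\otimes k}$ is unchanged if we merge the first arguments of all $k$ factors, and also their last arguments. Merging the middle arguments as well produces the Kronecker power, whose rank can be smaller: it is $7$ for $k=2$ \cite{YCGD} and $16$ for $k=3$ \cite{Z}. We do not determine the ranks of Kronecker powers, nor those of products of singular pencils.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBCG} E. Ballico, A. Bernardi, M. Christandl, F. Gesmundo, On the partially symmetric rank of tensor products of $W$-states and other symmetric tensors. Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. {\bf 30} (2019), 93--124.

\bibitem{BBGOV} E. Ballico, A. Bernardi, F. Gesmundo, A. Oneto, E. Ventura, Geometric conditions for strict submultiplicativity of rank and border rank. Ann. Mat. Pura Appl. {\bf 200} (2021), 187--210.

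\bibitem{Bi} D. Bini, Relations between exact and approximate bilinear algorithms. Applications. Calcolo {\bf 17} (1980), 87--97.

\bibitem{CCS} S. Canino, A. Casarotti, P. Santarsiero, A new bound on the rank of tensor product of $W$-states. Preprint (2025), arXiv:2512.05828.

\bibitem{CCG} E. Carlini, M. V. Catalisano, A. V. Geramita, The solution to the Waring problem for monomials and the sum of coprime monomials. J. Algebra {\bf 370} (2012), 5--14.

\bibitem{CF} L. Chen, S. Friedland, The tensor rank of tensor product of two three-qubit $W$ states is eight. Linear Algebra Appl. {\bf 543} (2018), 1--16.

\bibitem{CJZ} M. Christandl, A. K. Jensen, J. Zuiddam, Tensor rank is not multiplicative under the tensor product. Linear Algebra Appl. {\bf 543} (2018), 125--139.

\bibitem{CS} G. Comas, M. Seiguer, On the rank of a binary form. Found. Comput. Math. {\bf 11} (2011), 65--78.

\bibitem{DVC} W. D\"ur, G. Vidal, J. I. Cirac, Three qubits can be entangled in two inequivalent ways. Phys. Rev. A {\bf 62} (2000), 062314.

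\bibitem{Ga} M. Ga{\l}\k{a}zka, Multigraded apolarity. Math. Nachr. {\bf 296} (2023), 286--313.

\bibitem{GOV} F. Gesmundo, A. Oneto, E. Ventura, Partially symmetric variants of Comon's problem via simultaneous rank. SIAM J. Matrix Anal. Appl. {\bf 40} (2019), 1453--1477.

\bibitem{GL} M. Gharahi, V. Lysikov, Persistent tensors and multiqudit entanglement transformation. Quantum {\bf 8} (2024), 1238.

\bibitem{Gr} D. Yu. Grigoriev, Multiplicative complexity of a pair of bilinear forms and of the polynomial multiplication. Lecture Notes in Comput. Sci. {\bf 64}, Springer (1978), 250--256.

\bibitem{J} J. Ja'Ja', Optimal evaluation of pairs of bilinear forms. SIAM J. Comput. {\bf 8} (1979), 443--462.

\bibitem{Li} J. Li, Rank additivity and Comon's conjecture for real Hankel tensors. Preprint (2026), arXiv:2611.13823.

\bibitem{VT} A. Van Tuyl, The border of the Hilbert function of a set of points in $\pr^{n_1}\times\cdots\times\pr^{n_k}$. J. Pure Appl. Algebra {\bf 176} (2002), 223--247. Results are numbered as in the 2001 arXiv version.

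\bibitem{Wi} S. Winograd, Some bilinear forms whose multiplicative complexity depends on the field of constants. Math. Systems Theory {\bf 10} (1977), 169--180.

\bibitem{YCGD} N. Yu, E. Chitambar, C. Guo, R. Duan, Tensor rank of the tripartite state $|W\rangle^{\otimes n}$. Phys. Rev. A {\bf 81} (2010), 014301.

\bibitem{ZHQ} X. Zhang, Z.-H. Huang, L. Qi, Comon's conjecture, rank decomposition, and symmetric rank decomposition of symmetric tensors. SIAM J. Matrix Anal. Appl. {\bf 37} (2016), 1719--1728.

\bibitem{Z} J. Zuiddam, A note on the gap between rank and border rank. Linear Algebra Appl. {\bf 525} (2017), 33--44.

\end{thebibliography}

\end{document}
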